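\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lk}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\dcp}{\delta_{\rm CP}}

\begin{document}

\begin{center}
{\Large\bf One flavour ratio determines all three-flavour\\[1.5mm]
neutrino oscillation probabilities in matter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
The 18 probabilities of 3-flavour (3f) oscillations in matter are known to be
expressible through two of them, provided that these two are also given at
transformed values of the parameters. It is proved here that one measurable
function suffices: the ratio $P_{\mu e}/P_{\mu\mu}$ for one baseline, on an
arbitrarily short energy interval. It fixes the mass squared differences, the
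mixing angles, the CP-violating phase and the entire density profile, which can
be any bounded function. In non-empty ordinary matter it also fixes the mass
ordering. The conditions on the oscillation parameters hold throughout the
experimentally allowed region. Further results include a globally convergent
iteration for the profile, a stability bound, and necessary and sufficient
conditions for CP, T and CPT relations in matter.
\end{abstract}

\section{Introduction}

Few exact statements are available for 3f neutrino oscillations in matter of
arbitrary density. Akhmedov's review \cite{Akh} contains two kinds of them.
(i) All 18 neutrino and antineutrino probabilities follow from two, e.g.\
$P_{e\mu}$ and $P_{\mu\tau}$, by unitarity and by substitutions in
$\theta_{23}$, $\dcp$ and the potential $V$ \cite{AJLOS}. (ii) Time reversal
amounts to changing the sign of $\dcp$ and reversing the profile \cite{AHLO}.
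This leads to a ``CPT in matter'' relation, obtained in \cite{MNP} for
symmetric profiles and in \cite{Akh} for general ones. The symmetry relations
have since been analysed in detail \cite{BGK,BPS}.

These results leave two questions. Is a second function really needed? And can
an unknown density profile exactly imitate, or exactly cancel, the effect of
the fundamental phase $\dcp$?

Both questions are tied to the inverse problem of oscillation tomography,
described as unsolved in general in the review \cite{Winter}. The inverse
scattering approach of \cite{ETC} requires the relative phase of the outgoing
state, which is not measured (see \cite{OW,ATV}). Other treatments fit a finite
number of layers \cite{OW}, expand in the potential \cite{AOTY,ZP}, or use many
trajectories \cite{Ilm}. Closest to the present work is the direct inversion of
Akhmedov, T\'ortola and Valle \cite{ATV}. It recovers asymmetric profiles, but
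it needs incoming mass eigenstates, a weak potential and known oscillation
parameters. For flavour beams in the 2-flavour (2f) approximation a profile
cannot be distinguished from its reverse \cite{ATV}. It was noticed that 3f
effects can lift this particular degeneracy \cite{Winter}, but I am not aware
of a uniqueness theorem.

In this paper I prove such a theorem, with no expansion in $V$ and no
assumption on the smoothness or symmetry of the profile. The answer to both
questions above is negative. The strategy of reading a potential from
exponentially small terms at complex values of a spectral parameter is taken
from the local Borg--Marchenko theorem \cite{GS}. Uniqueness theorems of this
type for first-order systems \cite{Sakh,Mal} use a matrix Weyl function or
complex entries of the evolution matrix as data. Here the datum is one real
function without phase information, and the masses and mixing are unknown too.

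The topics covered are: the statement of the results; the determination of the
oscillation parameters; the determination, reconstruction and stability of the
profile; CP- and T-odd effects; the role of the third flavour.

\section{Leptonic mixing and oscillations in matter}

Let $|\nu_a\rangle=\sum_i U_{ai}^*|\nu_i\rangle$, with the phases of the mass
eigenstates chosen so that $u_i\equiv U_{ei}\ge0$. In the mass basis the
evolution matrix obeys
\be
i\,\partial_x S=\big[\lambda M+V(x)\,uu^T\big]S\,,\qquad S(0)=1\,,\qquad
\lambda\equiv\frac1{2E}\,,
\label{evol}
\ee
where $M={\rm diag}(m_1^2,m_2^2,m_3^2)$ and $V=\sqrt2\,G_FN_e$. The baseline
$L$ is fixed and known. The potential is any real, bounded, measurable function
on $[0,L]$; potentials equal almost everywhere are identified.

If $s$ and $t$ are the vectors of the flavours $a$ and $b$, i.e.\
$s_i=U_{ai}^*$ and $t_i=U_{bi}^*$, then
\be
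P_{ab}\equiv P(\nu_a\to\nu_b)=(t^\dagger Ss)\,(s^\dagger S^{-1}t)\,,\qquad
S\equiv S(L)\,.
\label{prob}
\ee
Written in this way, $P_{ab}$ is an entire function of $\lambda$.

I shall use three known identities. Let $\tilde V(x)=V(L-x)$. Then
\cite{Akh,AHLO}
\be
P_{\bar a\bar b}[U,V]=P_{ab}[U^*,-V]\,,\qquad
P_{ba}[U,V]=P_{ab}[U^*,\tilde V]\,.
\label{known}
\ee
The second relation holds because the Hamiltonian in (\ref{evol}) is symmetric,
so that $S[\tilde V]=S[V]^T$. In addition, the transformation
\be
(m_i^2,\,U,\,V)\ \to\ ({\rm const}-m_i^2,\,U^*,\,-V)
\label{mirror}
\ee
conjugates all amplitudes up to a common phase and so changes no probability
(cf.\ \cite{CS}). It reverses the mass ordering, and I call its result the
\emph{mirror image}.

It is convenient to label the states so that $\nu_2$ has the intermediate mass
and $\nu_1$ is its closer neighbour. For the inverted ordering this
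interchanges the usual labels 1 and 2. Put $\Delta_{ij}=|m_i^2-m_j^2|$ and
$\Delta\equiv\Delta_{21}$. A \emph{system} consists of the mass squared
differences, the matrix $U$ modulo rephasing, and the potential $V$. I call it
\emph{admissible} if
\be
U_{ai}\ne0\ \ \mbox{for all } a,i\,,\qquad \Delta_{32}>2\Delta_{21}>0\,,
\label{adm1}
\ee
\be
\eta\equiv\sqrt{\frac{\Delta_{21}}{\Delta_{32}}}\;
\frac{|U_{e3}|+|U_{\mu1}|/|U_{\mu3}|}{|U_{e2}U_{\tau3}|}<1\,.
\label{adm2}
\ee
These conditions do not restrict $V$, and they are invariant under
(\ref{mirror}).

They are also satisfied in nature. In the standard parameterization take any
$\dcp$ and
\[
0.26\le s_{12}^2\le0.36\,,\quad 0.38\le s_{23}^2\le0.62\,,\quad
0.015\le s_{13}^2\le0.025\,,\quad \Delta_{21}/\Delta_{32}\le0.04\,.
\]
This box contains the $3\sigma$ ranges of the global fit \cite{NuFit}. In it no
$U_{ai}$ vanishes, $|U_{e3}|<0.16$, and $|U_{\mu3}|,|U_{\tau3}|>0.6$. For the
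normal ordering $|U_{e2}|>0.5$ and $|U_{\mu1}|<0.6$, so that $\eta<0.78$. For
the inverted ordering, in the present labelling, $|U_{e2}|>0.78$ and
$|U_{\mu1}|<0.76$, so that $\eta<0.61$.

\section{General properties: one function instead of two}

Fix a beam flavour $a=\mu$ or $a=e$, let $b$ be the other of these two
flavours, and define
\be
R(E)=\frac{P_{ab}(E)}{P_{aa}(E)}\,.
\ee
For $a=\mu$ this is the ratio of the $\nu_e$ and $\nu_\mu$ fluxes at the
detector in a pure $\nu_\mu$ beam. It does not depend on the spectrum of the
beam. Since $P_{aa}=1$ at $\lambda=0$, the function $R$ is meromorphic in
$\lambda$.

\begin{theorem}\label{main}
If two admissible systems have the same $R(E)$ on some energy interval, then
they are identical or are mirror images of each other. In particular, all 18
probabilities agree at all energies. If both potentials are non-negative and
one of them is not identically zero, the systems are identical.
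\end{theorem}

This reduces the number of independent functions from two to one also in the
sense of \cite{Akh,AJLOS}, where a probability may be evaluated at shifted
$\theta_{23}$. Indeed, those papers show that
$P_{e\tau}=P_{e\mu}|_{\theta_{23}\to\theta_{23}+\pi/2}$, whence
\be
\frac{P_{e\mu}}{P_{ee}}=
\frac{P_{e\mu}}{1-P_{e\mu}-P_{e\mu}|_{\theta_{23}\to\theta_{23}+\pi/2}}\,.
\ee
Thus $P_{e\mu}$ alone determines the other 17 probabilities, and $P_{\mu\tau}$
is redundant. There is a price: the relations of \cite{AJLOS} are algebraic and
hold energy by energy, whereas Theorem~\ref{main} uses the energy dependence.

The proof finds the oscillation parameters explicitly. Once they are known, the
profile can be computed, and it depends continuously on the data.

\begin{theorem}\label{second}
Fix admissible oscillation parameters and a bound $V_*$, and consider
potentials with $|V|\le V_*$.

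(a) The iteration (\ref{iter}) below, whose only input is $R$, converges to $V$
from every starting profile in this class. For each $\eta'\in(\eta,1)$ one has
$\|V-V_n\|_{L^2}\le C\eta'^{\,n}$.

(b) Let $V$ and $\hat V$ have total variation at most $V_{**}$, and let their
ratios satisfy $|R-\hat R|\le\epsilon<1/e$ on an energy interval $I$. Then for
each $\gamma<1/4$
\be
\|V-\hat V\|_{L^2}\le C\,[\log(1/\epsilon)]^{-\gamma}\,,
\ee
where $C$ depends only on the parameters, $L$, $V_*$, $V_{**}$, $I$ and
$\gamma$.
\end{theorem}

Both theorems are proved in the next two sections. By applying (\ref{mirror})
to each system where necessary, I may assume that $m_1^2<m_2^2<m_3^2$. For
Theorem~\ref{main} it then remains to show that $R$ determines the system. Its
last statement follows because (\ref{mirror}) changes the sign of $V$. Hats
will always denote quantities of a second system.

\section{Low energies: the oscillation parameters}

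\subsection{The low-energy limit}

Let $\phi_j(x)=\lambda m_j^2x+u_j^2\int_0^xV$ and $\phi_j\equiv\phi_j(L)$.
For real $\lambda\to+\infty$,
\be
S-{\rm diag}(e^{-i\phi_j})\to0\,.
\label{low}
\ee
To see this, put ${\cal S}(x)={\rm diag}(e^{i\phi_j(x)})S(x)$. This unitary
matrix obeys $\partial_x{\cal S}=-i\Omega{\cal S}$, where $\Omega$ has zero
diagonal and $\Omega_{jl}=Vu_ju_le^{i[\phi_j(x)-\phi_l(x)]}$ for $j\ne l$. The
integral $K(x)=\int_0^x\Omega$ is bounded uniformly in $\lambda$, and it tends
to zero by the Riemann--Lebesgue lemma. Integration by parts gives
${\cal S}(L)-1=-iK(L){\cal S}(L)+\int_0^LK\Omega{\cal S}\,dx$, which tends to
zero by dominated convergence.

Define $A_j=t_j^*s_j$ and $B_j=|s_j|^2$. By (\ref{low}), $P_{ab}-N\to0$ and
$P_{aa}-D\to0$, where
\be
N=\sum_{j,l}A_j^*A_l\,e^{i(\phi_j-\phi_l)}\,,\qquad
D=\sum_{j,l}B_jB_l\,e^{i(\phi_j-\phi_l)}\,.
\ee
Suppose that $R=\hat R$ on an interval. By analyticity,
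$P_{ab}\hat P_{aa}=\hat P_{ab}P_{aa}$ for all $\lambda$. Hence $N\hat D-\hat ND$
is a finite sum of exponentials with real frequencies which tends to zero as
$\lambda\to+\infty$. Such a sum vanishes identically. Therefore $R$ determines
the meromorphic function $N/D$.

\subsection{Mass squared differences}

Take $\lambda=i\kappa$ with $\kappa\to+\infty$, and put
$z=e^{i(\phi_2-\phi_1)}$ and $w=e^{i(\phi_3-\phi_2)}$. Then
$z=\zeta e^{-\kappa\Delta_{21}L}$ with a constant $|\zeta|=1$, and
$|w|=e^{-\kappa\Delta_{32}L}=o(|z|^2)$ by (\ref{adm1}). One has
\be
\frac ND=\frac{(A_1^*+A_2^*z+A_3^*zw)(A_3+A_2w+A_1zw)}
{(B_1+B_2z+B_3zw)(B_3+B_2w+B_1zw)}\,.
\label{ND}
\ee
Introduce
\be
R_\infty=\frac{t_1t_3^*}{s_1s_3^*}\,,\qquad \alpha=\frac{A_2^*}{A_1^*}\,,\qquad
\beta=\frac{B_2}{B_1}>0\,.
\ee
Eq.~(\ref{ND}) then gives
\be
\frac ND=R_\infty\big[1+(\alpha-\beta)z-\beta(\alpha-\beta)z^2+o(|z|^2)\big]\,.
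\label{exp}
\ee
By unitarity of $U$, for $\{j,r,l\}=\{1,2,3\}$,
\be
\left|\frac{t_j}{t_r}-\frac{s_j}{s_r}\right|
=\frac{|U_{\tau l}|}{|U_{er}U_{\mu r}|}\ne0\,.
\label{cof}
\ee
In particular $\alpha-\beta=(s_2^*/s_1^*)(t_2/t_1-s_2/s_1)\ne0$.

The successive terms of (\ref{exp}) therefore fix $R_\infty$, then
$\Delta_{21}$ and $(\alpha-\beta)\zeta$, and then $\beta\zeta$. As $\beta>0$
and $|\zeta|=1$, they fix $\beta$, $\zeta$ and $\alpha$ separately. The left
side of
\be
\frac{N}{R_\infty D}\,\frac{1+\beta z}{1+\alpha z}
=1+\Big(\frac{A_2}{A_3}-\frac{B_2}{B_3}\Big)w+o(|w|)
\ee
is now a known function. The coefficient of $w$ is non-zero by (\ref{cof}), so
its rate of decay fixes $\Delta_{32}$.

\subsection{Mixing angles and the CP-violating phase}

Orthogonality of $s$ and $t$ means that $\sum_jA_j=0$, so
$A_3/A_1=-(1+\alpha^*)$. We also know $|s_2/s_1|^2=\beta$ and
$|t_2/t_1|^2=|\alpha|^2/\beta$. The remaining unknown moduli,
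$X=|t_3/t_1|^2$ and $Y=|s_3/s_1|^2$, satisfy $XY=\omega\equiv|1+\alpha|^2>0$.

Put $a_0=1+|\alpha|^2/\beta$ and $b_0=1+\beta$. Normalization gives
$|t_1|^{-2}=a_0+X$ and $|s_1|^{-2}=b_0+Y$, and so
\be
|R_\infty|=\sqrt{\frac XY}\;\frac{b_0+Y}{a_0+X}
=\frac{b_0X+\omega}{\sqrt\omega\,(X+a_0)}\,.
\ee
The right side is strictly increasing in $X$, because
$a_0b_0-\omega=|\alpha-\beta|^2/\beta>0$. Hence $X$ and $Y$ are determined, and
with them all $|s_j|$ and $|t_j|$. The ratios $A_j/A_1$ supply the relative
phases. This fixes two rows of $U$ up to rephasing, and unitarity fixes the
third.

Thus $R$ determines all six oscillation parameters, whatever the profile.

\section{Complex energies: the density profile}

From now on the oscillation parameters are fixed and all potentials obey
$|V|\le V_*$. I write $\lambda=k+i\kappa$ and take $\kappa\ge\kappa_0$, with
$\kappa_0$ sufficiently large. The number $\kappa_0$, the constants $C$ and the
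constants in $O(\cdot)$ depend only on the parameters, $L$ and $V_*$, unless
stated otherwise. In particular, they do not depend on $k$ or $\kappa$.

\subsection{The ratio forgets the source}

Consider the two vectors
\be
\psi_+(x)=e^{-i\lambda m_1^2x}\,[S(x)^{-1}]^Ts^*\,,\qquad
\psi_-(x)=e^{i\lambda m_3^2x}\,S(x)\,s\,.
\ee
With the dot denoting the bilinear product, Eq.~(\ref{prob}) gives
\be
P_{aa}=e^{-i\lambda\Delta_{31}L}(s\cdot\psi_+)(s^*\!\cdot\psi_-)\,,\qquad
R=\frac{(t\cdot\psi_+)(t^*\!\cdot\psi_-)}{(s\cdot\psi_+)(s^*\!\cdot\psi_-)}
\qquad(x=L)\,.
\label{Rpsi}
\ee
For $\sigma=\pm$ the vectors satisfy
$\partial_x\psi_\sigma=[\,i\lambda\,{\rm diag}(d_1,d_2,d_3)+i\sigma Vuu^T]\psi_\sigma$.
One of the $d_j$ vanishes, and I call its index $r$:
\be
\begin{array}{lll}
\sigma=+:\quad & r=1\,,\quad & (d_1,d_2,d_3)=(0,\Delta_{21},\Delta_{31})\,,\\[1mm]
\sigma=-:\quad & r=3\,,\quad & (d_1,d_2,d_3)=(\Delta_{31},\Delta_{32},0)\,.
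\end{array}
\ee
There are four \emph{channels} $(\sigma,j)$ with $j\ne r$. The channel $(+,2)$
is \emph{slow}: it has $d_j=\Delta$. The other three are \emph{fast}: they have
$d_j\ge\Delta_{32}>\Delta$. The index $\sigma$ will often be suppressed, and
$l$ will denote the index different from $j$ and $r$.

The normalization of $\psi_\pm$ cancels in $R$. Only the ratios
$p_j=\psi_j/\psi_r$ matter, and they obey the Riccati equation
\be
\partial_xp_j=i\lambda d_jp_j+i\sigma VF_j(p)\,,\qquad
F_j(p)=(u_r+u_jp_j+u_lp_l)(u_j-u_rp_j)\,.
\label{ric}
\ee
Its integral form is
\be
p_j(x)=e^{i\lambda d_jx}p_j(0)
+i\sigma\int_0^xe^{i\lambda d_j(x-\xi)}\,V(\xi)F_j(p(\xi))\,d\xi\,.
\label{int}
\ee
The kernel is bounded by $e^{-\kappa\Delta(x-\xi)}$, whose integral is at most
$1/(\kappa\Delta)$. For large $\kappa_0$ the right side of (\ref{int}) is
therefore a contraction on the ball $\sup_x|p|\le|p(0)|+1$. The solution exists
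on $[0,L]$, is analytic in $\lambda$, and differs from the first term by
$O(1/\kappa)$. The component $\psi_r$ is recovered from
$\partial_x\log\psi_r=i\sigma Vu_r(u_r+u_jp_j+u_lp_l)$, so that
$C^{-1}\le|\psi_r|\le C$.

Let $p^{\rm ph}$ be the solution with the physical initial value, and let $p$
from now on be the solution with $p(0)=0$. The latter describes an incoming
mass eigenstate $\nu_r$. Gronwall's inequality applied to
$e^{\kappa\Delta x}|p^{\rm ph}-p|$ gives the second of the bounds
\be
|p(x)|\le C/\kappa\,,\qquad |p^{\rm ph}(L)-p(L)|\le Ce^{-\kappa\Delta L}\,.
\label{forget}
\ee
Define functions analytic near $p=0$, with $h_\pm(0)=0$, by
\be
h_+(p)=\log\frac{1+(t_2p_2+t_3p_3)/t_1}{1+(s_2p_2+s_3p_3)/s_1}\,,\qquad
h_-(p)=\log\frac{1+(t_1^*p_1+t_2^*p_2)/t_3^*}{1+(s_1^*p_1+s_2^*p_2)/s_3^*}\,.
\ee
Eqs.~(\ref{Rpsi}) and (\ref{forget}) then yield $|P_{aa}|\ge C^{-1}$,
$R/R_\infty=1+O(1/\kappa)$, and
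\be
\log\frac{R(\lambda)}{R_\infty}=G_V(\lambda)+O(e^{-\kappa\Delta L})\,,\qquad
G_V\equiv h_+(p_+(L))+h_-(p_-(L))\,.
\label{G}
\ee
So at complex energy a flavour beam behaves as a beam of mass eigenstates, up
to an error $e^{-\kappa\Delta L}$. Matter at the point $x$ will be seen to
contribute at the level $e^{-\kappa\Delta(L-x)}$, which is larger for every
$x>0$.

\subsection{Dominance of the slow channel}

I use one norm for functions of $\lambda$ and one for functions of $x$:
\be
\lk{f}^2=\frac{\Delta}{2\pi}\int_{-\infty}^\infty|f(k+i\kappa)|^2dk\,,\qquad
\|W\|_\kappa^2=\int_0^L|W(x)|^2e^{-2\kappa\Delta(L-x)}dx\,.
\ee
Plancherel's theorem states that, for $g$ independent of $\lambda$,
\be
\Big\langle\!\!\Big\langle\int_0^xe^{i\lambda d(x-\xi)}g(\xi)\,d\xi
\Big\rangle\!\!\Big\rangle^2
=\frac\Delta d\int_0^x|g(\xi)|^2e^{-2\kappa d(x-\xi)}d\xi\,.
\label{planch}
\ee
Let $p^{(1)}$ be the right side of (\ref{int}) evaluated at $p=0$. From
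$|F(p)-F(0)|\le C|p|$ and Gronwall's inequality,
\be
|p(x)|\le|p^{(1)}(x)|+C\int_0^xe^{-\kappa\Delta(x-\xi)}|p^{(1)}(\xi)|\,d\xi\,.
\label{born}
\ee
Eq.~(\ref{planch}) gives $\lk{p^{(1)}(x)}\le C\kappa^{-1/2}$. By Minkowski's
inequality it follows that
\be
\lk{p(x)}\le C\kappa^{-1/2}\,,\qquad\lk{G_V}\le C\kappa^{-1/2}\,.
\label{pL2}
\ee
The central estimate compares two potentials, which need not be close.

\begin{lemma}\label{key}
Let $W=V-\hat V$, and put
\be
c=iu_1u_2\Big(\frac{t_2}{t_1}-\frac{s_2}{s_1}\Big)\ne0\,,\qquad
\theta_{\hat V}(x)=(u_2^2-u_1^2)\int_x^L\hat V\,.
\ee
Then
\be
\Big\langle\!\!\Big\langle G_V-G_{\hat V}
-c\int_0^Le^{i\lambda\Delta(L-x)}e^{i\theta_{\hat V}(x)}W(x)\,dx
\Big\rangle\!\!\Big\rangle
\le\big(\eta|c|+C\kappa^{-1/2}\big)\|W\|_\kappa\,.
\label{keyeq}
\ee
\end{lemma}

\begin{proof}
Put $q=p-\hat p$ and $\gamma_j=u_j^2-u_r^2$. We have $F_j(0)=u_ru_j$ and
$\partial F_j/\partial p_j(0)=\gamma_j$. Subtracting the two equations
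(\ref{ric}) gives
\be
\partial_xq_j=(i\lambda d_j+i\sigma\gamma_j\hat V)\,q_j
+i\sigma u_ru_jW+\varepsilon_j\,,\qquad q_j(0)=0\,,
\label{qeq}
\ee
where
$\varepsilon_j=i\sigma W[F_j(p)-F_j(0)]+i\sigma\hat V[F_j(p)-F_j(\hat p)-\gamma_jq_j]$.
Since $F_j$ is quadratic and $|p|,|\hat p|\le C/\kappa$,
\be
|\varepsilon_j|\le C\big(|W||p|+|q_l|+\kappa^{-1}|q_j|\big)\,.
\label{eps}
\ee
The solution of (\ref{qeq}) without $\varepsilon_j$ is
\be
\ell_j(x)=i\sigma u_ru_j\int_0^xe^{i\lambda d_j(x-\xi)}
\exp\Big(i\sigma\gamma_j\int_\xi^x\hat V\Big)W(\xi)\,d\xi\,.
\ee
Denote by $Q_j(x)$, $\Lambda_j(x)$ and $\rho_j(x)$ the norms $\lk{q_j(x)}$,
$\lk{\ell_j(x)}$ and $\lk{q_j(x)-\ell_j(x)}$, each multiplied by
$e^{-\kappa\Delta(L-x)}$. The $Q_j$ are bounded functions of $x$ by
(\ref{pL2}). Eq.~(\ref{planch}) gives
\be
\Lambda_j(x)^2=(u_ru_j)^2\frac{\Delta}{d_j}\int_0^x|W(\xi)|^2
e^{-2\kappa\Delta(L-\xi)}e^{-2\kappa(d_j-\Delta)(x-\xi)}d\xi
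\le(u_ru_j)^2\frac{\Delta}{d_j}\|W\|_\kappa^2\,.
\label{Lam}
\ee
Next, apply Minkowski's inequality to the integral of $\varepsilon_j$ that
represents $q_j-\ell_j$. Using (\ref{eps}), (\ref{pL2}) and
$\int_0^L|W|e^{-\kappa\Delta(L-\xi)}d\xi\le\sqrt L\,\|W\|_\kappa$, one finds
\be
\rho_j(x)\le C\kappa^{-1/2}\|W\|_\kappa
+C\int_0^xe^{-\kappa(d_j-\Delta)(x-\xi)}
\big[Q_l(\xi)+\kappa^{-1}Q_j(\xi)\big]d\xi\,.
\label{rho}
\ee
This inequality is now used three times.

First, $Q_j\le\Lambda_j+\rho_j$ and $d_j\ge\Delta$. Gronwall's inequality for
$Q_j+Q_l$ gives $Q_j(x)\le C\|W\|_\kappa$ in all channels.

Second, in a fast channel the exponential in (\ref{rho}) has integral
$O(1/\kappa)$. Therefore $\rho_j(x)\le C\kappa^{-1/2}\|W\|_\kappa$. Integrating
the equality in (\ref{Lam}) over $x$ gives
$\int_0^L\Lambda_j^2\,dx\le C\kappa^{-1}\|W\|_\kappa^2$. Hence
$\int_0^LQ_j\,dx\le C\kappa^{-1/2}\|W\|_\kappa$ in every fast channel.

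Third, for the slow channel $(+,2)$ the index $l$ in (\ref{rho}) refers to the
fast channel $(+,3)$. So $\rho_j(x)\le C\kappa^{-1/2}\|W\|_\kappa$ holds in the
slow channel as well.

Now $h_\sigma(p)-h_\sigma(\hat p)=\sum_jg_jq_j+O(|q|/\kappa)$, where
$g_j=t_j/t_r-s_j/s_r$ for $\sigma=+$, and $g_j$ is the complex conjugate of
this expression for $\sigma=-$. Consequently
\be
\Big\langle\!\!\Big\langle G_V-G_{\hat V}-\sum_{\rm channels}g_j\,\ell_j(L)
\Big\rangle\!\!\Big\rangle\le C\kappa^{-1/2}\|W\|_\kappa\,.
\ee
The slow term of the sum is the integral displayed in (\ref{keyeq}). By
(\ref{cof}), $u_ru_j|g_j|=|U_{ej}U_{\tau l}|/|U_{\mu r}|$, and in particular
$|c|=|U_{e2}U_{\tau3}|/|U_{\mu1}|$. By (\ref{Lam}), the three fast terms
together have norm at most $\|W\|_\kappa$ times
\[
\sqrt{\frac{\Delta_{21}}{\Delta_{32}}}
\left[\frac{|U_{e3}U_{\tau2}|}{|U_{\mu1}|}
+\frac{|U_{e1}U_{\tau2}|+|U_{e2}U_{\tau1}|}{|U_{\mu3}|}\right]
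\le\sqrt{\frac{\Delta_{21}}{\Delta_{32}}}
\left[\frac{|U_{e3}|}{|U_{\mu1}|}+\frac1{|U_{\mu3}|}\right]=\eta|c|\,.
\qedhere
\]
\end{proof}

\subsection{Uniqueness of the profile}

The function $G_V$ is analytic and satisfies (\ref{pL2}). By the Paley--Wiener
theorem there is a function $f_V$, vanishing for $y<0$, such that
\be
G_V(\lambda)=\int_0^\infty f_V(y)\,e^{i\lambda\Delta y}dy\,,\qquad
\lk{G_V}^2=\int_0^\infty|f_V(y)|^2e^{-2\kappa\Delta y}dy\,.
\ee

The ratio $R$ determines $f_V(y)$ for $y<L$. To see this, let $\chi$ be a
smooth function with compact support in $(-\infty,y_0]$, where $y_0<L$, and put
$\check\chi(\lambda)=\int\chi(y)e^{-i\lambda\Delta y}dy$. Then
\be
\int f_V(y)\chi(y)\,dy=\frac\Delta{2\pi}\int_{{\rm Im}\,\lambda=\kappa}
\log\frac{R(\lambda)}{R_\infty}\;\check\chi(\lambda)\,d\lambda\,.
\label{data}
\ee
With $G_V$ in place of the logarithm this is Parseval's identity. The remainder
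in (\ref{G}) is analytic, and
$|\check\chi|\le C_\chi|\lambda|^{-2}e^{\kappa\Delta y_0}$. Its contribution to
(\ref{data}) is thus independent of $\kappa$ by Cauchy's theorem, and is also
$O(e^{-\kappa\Delta(L-y_0)})$. Hence it is zero.

Choose $\eta'\in(\eta,1)$, and from now on fix $\kappa$ so large that the
constant on the right of (\ref{keyeq}) is at most $\eta'|c|$. Write
(\ref{keyeq}) in the variable $y$, keep only the range $0<y<L$, and set
$y=L-x$. The result is
\be
\big\|(f_V-f_{\hat V})(L-\cdot)-c\,e^{i\theta_{\hat V}}(V-\hat V)\big\|_\kappa
\le\eta'|c|\,\|V-\hat V\|_\kappa\,.
\label{contr}
\ee
By the triangle inequality,
\be
(1-\eta')|c|\,\|V-\hat V\|_\kappa\le\|(f_V-f_{\hat V})(L-\cdot)\|_\kappa\,.
\label{lower}
\ee
Suppose that $R=\hat R$ on an interval. The oscillation parameters agree by
Section~4, and $R=\hat R$ for all $\lambda$ by analyticity. Take $V_*$ to bound
both potentials. The right side of (\ref{lower}) vanishes by (\ref{data}), so
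$V=\hat V$. This proves Theorem~\ref{main}.\qed

\subsection{Reconstruction}

Let $\Pi$ truncate a real function to the range $[-V_*,V_*]$. Starting from any
$V_0$ in this range, define
\be
V_{n+1}(x)=\Pi\left[V_n(x)+{\rm Re}\,
\frac{f_V(L-x)-f_{V_n}(L-x)}{c\,e^{i\theta_{V_n}(x)}}\right].
\label{iter}
\ee
Here $f_V$ is obtained from the data through (\ref{data}), and $f_{V_n}$ by
solving the direct problem for $V_n$.

The operations ${\rm Re}$ and $\Pi$ do not increase pointwise distances, and
they leave $V$ unchanged. Eq.~(\ref{contr}) with $\hat V=V_n$ therefore gives
$\|V-V_{n+1}\|_\kappa\le\eta'\|V-V_n\|_\kappa$. Since
$\|W\|_\kappa\le\|W\|_{L^2}\le e^{\kappa\Delta L}\|W\|_\kappa$, this proves
Theorem~\ref{second}(a).\qed

\subsection{Stability}

In this subsection the constants may also depend on the fixed $\kappa$, on
$V_{**}$ and $I$, and on an integer $n\ge1$. Put $\Gamma=\log(1/\epsilon)$.

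Eq.~(\ref{evol}) implies $\|S\|\,\|S^{-1}\|\le e^{\Delta_{31}L\,{\rm Im}\lambda}$
for ${\rm Im}\,\lambda\ge0$. Hence the entire function
\[
Z=e^{2i\lambda\Delta_{31}L}\big(P_{ab}\hat P_{aa}-\hat P_{ab}P_{aa}\big)
\]
is bounded by 2 in the upper half-plane. On the real interval corresponding to
$I$ it is bounded by $\epsilon$. The harmonic measure of that interval, seen
from the line ${\rm Im}\,\lambda=\kappa$, is at least $1/(C|\lambda|^2)$. The
two-constants theorem gives $|Z|\le2e^{-\Gamma/(C|\lambda|^2)}$ on this line.
There $|P_{aa}|,|\hat P_{aa}|\ge C^{-1}$, and both ratios are close to
$R_\infty$, so that
\be
|\log(R/\hat R)|\le C\,(|\lambda|^2/\Gamma)^n\,.
\label{small}
\ee
For a potential of bounded variation, integration by parts gives
$|p^{(1)}|\le C/|\lambda|$. By (\ref{born}),
$|G_V|,|G_{\hat V}|\le C/|\lambda|$.

Take a smooth $\chi\ge0$ with support in $(0,1)$ and unit integral. Put
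$\chi_h(y)=\chi(y/h)/h$ and
$m_h(\lambda)=\int\chi_h(y)e^{i\lambda\Delta y}dy$. Then
\[
|m_h|\le C(1+h|\lambda|)^{-2n-1}\,,\qquad|1-m_h|\le\min(2,\Delta h|\lambda|)\,.
\]
Write $f=f_V-f_{\hat V}$ as $(f-f*\chi_h)+f*\chi_h$. For $y<L$ the value
$(f*\chi_h)(y)$ involves $f$ only to the left of $y$. By (\ref{data}), it
equals the inverse transform of $m_h\log(R/\hat R)$ at the point $y$.
Plancherel's theorem and (\ref{small}) now give
\be
\|f(L-\cdot)\|_\kappa\le\lk{(1-m_h)(G_V-G_{\hat V})}+\lk{m_h\log(R/\hat R)}
\le C\big(h^{1/2}+\Gamma^{-n}h^{-2n-1/2}\big)\,.
\ee
Choosing $h=\Gamma^{-n/(2n+1)}$ and using (\ref{lower}), one obtains
$\|V-\hat V\|_{L^2}\le C\,\Gamma^{-n/(4n+2)}$. As $n$ is arbitrary,
Theorem~\ref{second}(b) follows.\qed

\section{CP- and T-odd effects in matter}

The identities (\ref{known}) give sufficient conditions for probabilities to
coincide. Theorem~\ref{main} shows that these conditions are also necessary.
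Below, the system is admissible, $R=P_{\mu e}/P_{\mu\mu}$, and equalities are
required on some energy interval.

Two remarks will be used. Systems with the same masses cannot be mirror images,
because (\ref{mirror}) reverses the ordering. Also, under (\ref{adm1}) the
matrices $U$ and $U^*$ differ by rephasing if and only if $\sin\dcp=0$.

\subsection{CP-odd effects}

By (\ref{known}), the antineutrino ratio is the neutrino ratio of the system
$(U^*,-V)$. Therefore
\be
\frac{P_{\mu e}}{P_{\mu\mu}}=\frac{P_{\bar\mu\bar e}}{P_{\bar\mu\bar\mu}}
\quad\Longleftrightarrow\quad\sin\dcp=0\ \ \mbox{and}\ \ V=0\,.
\ee
Thus no profile can cancel fundamental CP violation over a range of energies.

Nor can a profile imitate it. If $\sin\dcp\ne0$, the same holds for the mirror
image. Hence no admissible CP-conserving system reproduces $R$, even when its
masses, mixing angles and entire profile are adjusted freely.

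\subsection{T-odd effects}

Consider the asymmetry $P_{\mu e}-P_{e\mu}$ with source and detector held in
place (the ``improper'' test of \cite{BGK,BPS}). It receives both fundamental
and matter-induced contributions. By (\ref{known}),
$R[U^*,\tilde V]=P_{e\mu}/P_{\mu\mu}$, where the probabilities on the right
refer to $(U,V)$. The asymmetry therefore vanishes exactly when
$R[U^*,\tilde V]=R[U,V]$, and Theorem~\ref{main} gives
\be
P_{\mu e}=P_{e\mu}\quad\Longleftrightarrow\quad
\sin\dcp=0\ \ \mbox{and}\ \ V=\tilde V\,.
\label{Tiff}
\ee
The implication from right to left is well known \cite{AHLO}. The converse
shows that \emph{every} asymmetric profile induces T-odd effects. It also shows
that the fundamental and matter-induced contributions can cancel at most at
isolated energies.

\subsection{Uniqueness of ``CPT in matter''}

Let antineutrinos with the same masses and mixing propagate in a potential
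$\hat V$. Eqs.~(\ref{known}) give
$P_{\bar b\bar a}[U,\hat V]=P_{ab}[U,-\hat V(L-\cdot)]$. Hence
\be
\frac{P_{\bar e\bar\mu}[\hat V]}{P_{\bar\mu\bar\mu}[\hat V]}
=\frac{P_{\mu e}[V]}{P_{\mu\mu}[V]}
\quad\Longleftrightarrow\quad\hat V=-\tilde V\,.
\ee
The reversed antimatter profile of \cite{Akh} is thus the only medium in which
the CPT relation is restored.

\section{Why three flavours, and why a ratio?}

The uniqueness is a genuine 3f effect. For two flavours all probabilities are
invariant under $V\to\tilde V$ \cite{ATV}, so no function of them can determine
a general profile. The proof uses the third flavour through (\ref{cof}). The
hierarchy $\Delta_{21}\ll\Delta_{32}$ helps: it makes one of the four channels
dominate.

The ratio cannot in general be replaced by one probability at fixed parameters.

$\bullet$ A survival probability is the same for $(U,V)$ and $(U^*,\tilde V)$.
By (\ref{Tiff}), these two systems have different $P_{\mu e}$ unless
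$\sin\dcp=0$ and the profile is symmetric.

$\bullet$ A transition probability already fails in vacuum, where it depends on
$U$ only through the products $A_j=t_j^*s_j$. Take any $\tau_j>0$ with
$\sum_j\tau_j=\sum_j|A_j|^2/\tau_j=1$. The vectors with components
$\sqrt{\tau_j}$ and $A_j/\sqrt{\tau_j}$ are orthonormal and give the same
$A_j$. Unless $|s_j|=|t_j|$ for all $j$, the two constraints define a curve
through $\tau_j=|t_j|^2$, and so a family of inequivalent mixing matrices.

I do not know whether one transition probability determines the profile when
the oscillation parameters are given. Nor do I know whether condition
(\ref{adm2}) can be dropped.

The theorems assume the standard potential, coherent propagation and perfect
energy resolution, and they are not estimates of experimental sensitivity. The
iteration (\ref{iter}) starts from analytically continued data. The stability
bound is only logarithmic, is proved for known oscillation parameters, and
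contains a constant that may be large. There is thus no conflict with the
smallness of matter-induced T violation in terrestrial experiments
\cite{AHLO,BGK}. The results exclude exact degeneracies; approximate ones
remain possible.

\section{Conclusions}

For 3f oscillations in matter of arbitrary bounded density, the ratio
$P_{\mu e}/P_{\mu\mu}$ on any energy interval determines all 18 oscillation
probabilities. It does so by determining the six oscillation parameters and the
density profile, up to a mirror transformation which positivity of the density
removes. The profile is the limit of a globally convergent iteration, and for
bounded variation it depends on the data with at worst logarithmic continuity.
The known sufficient conditions for CP, T and CPT relations in matter are also
necessary. In particular, matter can neither imitate nor cancel fundamental CP
and T violation exactly over a range of energies.

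\end{document}
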